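# Logarithmic multifractality and critical localization at arbitrary bandwidth: exact exponents of strongly multifractal random banded matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Giraud, Gong and Lemarié predicted that random matrices with hopping amplitudes $b/(r\ln r)$ have eigenstate moments that scale as powers of $\ln N$. Their exponents come from exponentiating a first-order expansion in the bandwidth $b$. We prove this logarithmic multifractality for the average moments of every order $q>1/2$, at every bandwidth and energy, in the orthogonal and unitary classes. The exact exponents depend on the energy only through the disorder-averaged density of states of the full matrix, and the prefactor converges. We also obtain a scaling law without free amplitude for the integrated spatial correlations. For hopping $b/(r\ln^{1+\mu}r)$ we prove critical localization and find its exact leading correction. The main tool is a decoupling inequality for blocks of sites that requires no small parameter.

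## I. Introduction

Random matrices with long-range hopping are among the few systems whose critical states can be studied analytically [1]. These states are characterized by the moments $P_q=\sum_x|\psi(x)|^{2q}$. In the power-law random banded matrix ensemble [2], hopping amplitudes $b/r$ make $P_q$ scale as a nontrivial power of the size $N$. For $b\ll1$ the exponents follow from Levitov's renormalization of resonant pairs [3], as developed by Mirlin and Evers [4].

To model the Anderson transition in infinite dimension, Chen, Giraud, Gong and Lemarié [5,6] introduced the strongly multifractal random banded matrix (SRBM) ensemble, with hopping $b/(r\ln r)$. Using weighted Lévy sums [7], they found $\langle P_q\rangle\simeq1-(q-1)d_q\ln\ln N$ to first order in $b$. They interpreted this as the beginning of the power law $(\ln N)^{-(q-1)d_q}$. The expansion requires $b\ln\ln N\ll1$, so it does not determine the limit $N\to\infty$ at any fixed $b$. Beyond this regime their evidence is numerical, and no formula for $d_q$ is given.

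Rigorous work has addressed neighboring questions. Fyodorov, Kupiainen and Webb [8] analyzed the Levitov–Mirlin–Evers recursion, leaving open its derivation from the matrix model. Von Soosten and Warzel [9] treated the localized phase of a hierarchical analogue. Fan, Yang and Yin [10] proved lower bounds on localization lengths when the bandwidth grows with $N$. Jiang and Shi [11] proved localization at every disorder strength for deterministic hopping $r^{-a}$ with $a>3/2$. None of these gives the eigenstate moments of a critical ensemble.

Here we determine these moments for the SRBM ensemble at fixed, arbitrary $b$. The effective coupling $b/\ln r$ vanishes at large distances, so one may expect resonance counting to become exact there. Turning this into a proof requires two things. The strongly coupled short distances must be controlled, and all errors must be small relative to a moment that itself tends to zero or infinity.

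We use fractional moments [12], applied to blocks as in Ref. [13], together with rare barriers [14,15]. Barriers selected by auxiliary random marks were combined with block fractional moments in Ref. [11]. Our new ingredients are a decoupling inequality for Gaussian hopping, which reaches the critical decay, and a renormalization step with a controlled relative error.

Section II recalls the ensembles and states the results. Section III establishes the decay of the Green function, and Sec. IV derives the exponents. Section V treats correlations and the return probability, and Sec. VI treats critical localization. Section VII lists what remains open. Two inequalities are proved in the Appendices.

## II. The ensembles and their eigenstate moments

### A. Recap of the SRBM ensembles

Let $H$ be an $N\times N$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with independent centered Gaussian entries. The diagonal entries have variance $1/\beta$ and density $p$. The off-diagonal entries have $\mathbb E|H_{xy}|^2=\sigma(|x-y|)^2$, where

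$$\sigma(r)=\Big\{1+\big[r\ln^{1+\mu}(1+r)/b\big]^2\Big\}^{-1/2}.\tag{1}$$

The case $\mu=0$ is the SRBM ensemble, and $\mu>0$ is its generalization [6]. Averages over normalized eigenstates at energy $E$ are defined by

$$\rho_N(E)\,\langle F\rangle_E=\frac1N\,\mathbb E\sum_\alpha\delta(E-E_\alpha)F(\psi_\alpha),\tag{2}$$

where $\rho_N$ is the mean density of states.

### B. Results at arbitrary bandwidth

Fix $\beta\in\{1,2\}$, $b>0$, $\mu\ge0$, $E\in\mathbb R$ and $q>1/2$. We show that $\rho(E)=\lim_N\rho_N(E)$ exists and is positive. Set $\kappa=1/300$ and

$$d_q(E)=c_\beta\,b\,\rho(E)\,\frac{\Gamma(q-\frac12)}{\Gamma(q)},\qquad c_1=4\sqrt2,\quad c_2=2\pi,\qquad\tau_q=(q-1)d_q(E).\tag{3}$$

We prove that there is a constant $0<A_q<\infty$, depending on the fixed parameters, such that

$$\langle P_q\rangle_E=A_q\,(\ln N)^{-\tau_q}\big[1+O\big((\ln N)^{-\kappa}\big)\big]\qquad(\mu=0),\tag{4}$$

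$$\langle P_q\rangle_E=A_q\exp\Big[\frac{\tau_q}{\mu}(\ln N)^{-\mu}+O\big((\ln N)^{-\mu-\kappa}\big)\Big]\qquad(\mu>0).\tag{5}$$

For $\mu=0$ we also prove that, as $r\to\infty$ and uniformly in $N\ge r$,

$$\Big\langle\sum_{|x-y|\le r}|\psi(x)|^2|\psi(y)|^2\Big\rangle_E=\Big(\frac{\ln r}{\ln N}\Big)^{d_2(E)}\big[1+O\big((\ln r)^{-\kappa}\big)\big].\tag{6}$$

The value of $\kappa$ is not optimized.

### C. Eigenstates seen from one site

Take one site as the origin, so that $H$ lives on a finite set $\Omega\subset\mathbb Z$. Let $G$ be the inverse of $H-E$ on $\Omega\setminus\{0\}$, extended by zero. With $J_x=H_{x0}$ for $x\ne0$, define

$$\phi=\delta_0-GJ,\qquad Z=\|\phi\|^2,\qquad\Sigma=J^\dagger GJ,\qquad\omega=p(E+\Sigma).\tag{7}$$

The energy $E$ is an eigenvalue when $H_{00}=E+\Sigma(E)$. The eigenvector is then $\phi/\sqrt Z$, and $d(E+\Sigma)/dE=Z$. Integrating over $H_{00}$ gives

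$$\mathbb E\sum_\alpha\delta(E-E_\alpha)\,|\psi_\alpha(0)|^2F\big(\psi_\alpha/\psi_\alpha(0)\big)=\mathbb E[\omega F(\phi)].\tag{8}$$

This identity defines the densities in Eq. (2) at every $E$. In particular, $\rho_N\langle P_q\rangle_E$ is the average of $\mathbb E[\omega Z^\theta]$ over the choice of origin, where $\theta=1-q<1/2$.

### D. A simple picture

The following heuristic explains Eq. (3) and is not used in the proof. Suppose that $\phi$ has squared norm $Y$ on the inner scales. Its coupling to a normalized state at a much larger distance $r$ is Gaussian with variance $Y\sigma(r)^2$, whatever the shapes of the two states. If that state has energy $E'$, then $Y$ is multiplied by $1+\sigma(r)^2|g|^2/(E'-E)^2$, with $g$ a standard Gaussian. Short distances therefore enter only through the density of the energies $E'$, which is $\rho$.

## III. Decay of the Green function through block fractional moments

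### A. Scales and standard estimates

Write $\Lambda_h=\{|x|\le e^h\}$ for integer $h$. For a large integer $\ell$, and $\gamma=1/100$, set

$$n=\lceil\ell^\gamma\rceil,\qquad m=n^3,\qquad L=n^7,\qquad\epsilon=\ell^{-1-\mu}.\tag{9}$$

Fix $s<1$ with $s>2\theta$ and $(2+\mu)(1-s)\le\gamma/2$. Then

$$(\epsilon/n)^s\le n^{-1/2}\epsilon.\tag{10}$$

Constants $C,c>0$ may depend on the fixed parameters, but not on $\ell$ or $\Omega$. A quantity is *negligible* if it is $O(e^{-cm})$. We write $X\prec Y$ if, for each $\delta>0$, the event $X>e^{\delta m}Y$ has negligible probability. By Hölder's inequality, $\mathbb E|X|$ is negligible whenever $|X|\prec e^{-m/2}$ and some moment of $X$ of order greater than one is at most $e^{Cn^2}$. Equation (21) below supplies such moments wherever we discard small terms.

The symbol $\|\cdot\|$ denotes the Euclidean or Hilbert–Schmidt norm, $\|\cdot\|_{\rm op}$ the operator norm, and $\|\cdot\|_1$ the trace norm. A *weight* is a nonnegative function of the site, identified with a diagonal matrix.

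We use two known results. First, let $\hat G=(H-E-i\eta)^{-1}$ with a positive weight $\eta$. The Wegner [16] and Minami [17] bounds are

$$\mathbb E\,{\rm Im}\,\hat G_{xx}\le\pi p(0),\qquad\mathbb E\det({\rm Im}\,\hat G)\big|_{\{x,y\}}\le\pi^2p(0)^2,\tag{11}$$

where only $H_{xx}$ and $H_{yy}$ need be averaged. Second, the weak-$L^1$ bound of Ref. [18], Lemma 3.1, implies that for Hermitian $X$ and arbitrary matrices $A,A'$,

$$\int_{-1}^1\|A(X-t)^{-1}A'\|^s\,dt\le C\|A\|^s\|A'\|^s.\tag{12}$$

Let $1/\lambda_i$ be the nonzero eigenvalues of $K=\eta^{1/2}G\eta^{1/2}$, and let $\mathcal N_u$ count those with $|\lambda_i|\le u$. Equation (11), applied with the weight $u\eta$, gives

$$\mathbb E\,\mathcal N_u\le Cu\,{\rm tr}\,\eta,\qquad\mathbb E\,\mathcal N_u(\mathcal N_u-1)\le C(u\,{\rm tr}\,\eta)^2.\tag{13}$$

Weights with zeros are included by continuity. It follows that

$$\mathbb P(\|K\|>t)\le C\,{\rm tr}\,\eta/t,\qquad\mathbb P(\|K\|_1>t)\le C\ln(2|\Omega|)\,{\rm tr}\,\eta/t.\tag{14}$$

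To see this, exclude the event $\mathcal N_{1/t}\ge1$ and apply Markov's inequality to the remaining terms. For the trace norm, the terms with $|\lambda_i|>2|\Omega|/t$ sum to at most $t/2$ and can be set aside. Taking $\eta=v/{\rm tr}\,v+v'/{\rm tr}\,v'$ yields, for any two weights,

$$\mathbb E\|v^{1/2}Gv'^{1/2}\|^s\le C({\rm tr}\,v\;{\rm tr}\,v')^{s/2}.\tag{15}$$

These bounds hold for any fixed off-diagonal entries.

### B. Removing one block

Let $S\subset\Omega\setminus\{0\}$. Suppose that the entries joining $S$ to its complement are independent centered Gaussians with standard deviations $\sigma_{xy}$, independent of all other entries. The other off-diagonal entries may have any law. Let $\eta$ be a positive weight such that

$$\eta_y\ge\sum_{x\in S}\sigma_{xy}^2+\Big(\sum_{x\in S}\frac{\sigma_{xy}^4}{\eta_x}\Big)^{1/2}\qquad\text{for all }y\notin S.\tag{16}$$

Let $\Phi$ be either $\phi$ or $GF$, where $F$ is a fixed matrix whose rows in $S$ vanish. Denote by $\Phi^{(S)}$ the same object with the sites of $S$ deleted. Appendix A proves that

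$$\mathbb E\big[U\,\|1_S\eta^{1/2}\Phi\|^s\big]\le C\,\mathbb E\big[U^*\,\|\eta^{1/2}\Phi^{(S)}\|^s\big].\tag{17}$$

Here $U\ge0$ is any function of the matrix restricted to $\Omega\setminus S$, and $U^*=\sup_{|t|\le1}U(H-t\eta)$. The constant depends only on $s$, $\beta$ and an upper bound for ${\rm tr}\,\eta$. It does not depend on the size of $S$.

### C. Barriers and blocks

Fix a large integer $D$. Call a point of $D\mathbb Z+\frac12$ a *candidate* if it is farther than $2D$ from $0$ and from all $\pm e^k$, $k\in\mathbb N$. A bond of length at most $D$ crosses at most one candidate.

A centered Gaussian density dominates a positive multiple of any narrower one. We can therefore mark the candidates independently, with a fixed positive probability, so that the following holds conditionally on the marks. All bonds crossing a marked point are independent centered Gaussians, independent of the remaining entries, with

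$$\sigma_{xy}\le\sigma\big(\max(|x-y|,D)\big).$$

The law of $H$ is unchanged. Bonds that touch the origin or leave some $\Lambda_k$ are independent of the marks.

Let $r_{j+1}=r_j+r_j/\ln^\gamma r_j$, with $r_0$ large. Consider the first half of each interval $[r_j,r_{j+1}]$, together with its mirror image. Let $R_*$ be the smallest $r_j$ beyond which all these windows contain a mark. Then $\mathbb P(R_*>r)\le Ce^{-\sqrt r}$. Cut $\mathbb Z$ at the first mark of each window beyond $R_*$. This leaves one central block, and other blocks $a$ of length $|a|\asymp e^{\ell_a}/\ell_a^\gamma$, where $e^{\ell_a}=\max_{x\in a}|x|$. Expectations involving blocks are conditional on the marks.

For $x\in a$, let $d_x$ be its distance to the complement of $a$, and define

$$w_x=\frac1{|a|}+\frac1{d_x\ln^{6/5}(1+d_x)},\qquad\|\Phi\|_a^2=|a|\,\|1_aw^{1/2}\Phi\|^2\ge\|1_a\Phi\|^2.\tag{18}$$

Note that $\sum_{x\in a}w_x\le C$. We apply Eq. (17) with $S=a\cap\Omega$ and $\eta=w$ on $S$. Outside $S$ we take equality in Eq. (16), or an arbitrarily small value where its right side vanishes.

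Let $y$ be at distance $d$ from $a$, and put $\bar d=\max(d,D)$. Summing over $x$ gives

$$\sum_{x\in a}\sigma_{xy}^2\le\frac C{\bar d\ln^2\bar d},\qquad\sum_{x\in a}\frac{\sigma_{xy}^4}{w_x}\le\frac C{\bar d^{\,2}\ln^{14/5}\bar d},$$

with $C$ independent of $D$. Hence ${\rm tr}\,\eta\le C$, and $\eta_y\le C(\ln D)^{-1/5}w_y$ on the two adjacent blocks. On all other blocks we use $\eta_y\le2|a|\sigma(d)^2$, where $d\ge c|a|$. For a noncentral block this yields

$$\mathbb E\big[U\|\Phi\|_a^s\big]\le\sum_{a'\ne a}k_{aa'}\,\mathbb E\big[U^*\|\Phi^{(a)}\|_{a'}^s\big].\tag{19}$$

Once $D$ is fixed large enough,

$$k_{aa'}\le\tfrac1{20}\ \ \text{for adjacent blocks},\qquad k_{aa'}\le C\ell_a^{-s}\min\big(1,e^{s(\ell_a-\ell_{a'})}\big)\ \ \text{otherwise}.\tag{20}$$

We choose $D$ so that this also holds with $s$ replaced by $(1+s)/2$. All these bounds survive the deletion of sites or bonds.

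### D. Decay and locality

For a weight $v$, write $[v]_\pm=\sum_xv_x(1+|x|)^{\pm1}$. We claim that for $\Omega\subset\Lambda_{2\ell}$,

$$\mathbb E\|v^{1/2}Gv'^{1/2}\|^s\le e^{Cn^2}\big([v]_-[v']_+\big)^{s/2},\qquad\mathbb E\|v^{1/2}\phi\|^s\le e^{Cn^2}[v]_-^{s/2}.\tag{21}$$

The same holds with $(1+s)/2$ in place of $s$.

To prove this, let $z_a=\exp(\ell_a^{2\gamma})$. There are $O(h^\gamma)$ blocks with $\ell_a\in[h,h+1]$. Also $\sum_{j\le h}\exp(j^{2\gamma}-h^{2\gamma})\le Ch^{1-2\gamma}$. Equation (20) therefore gives

$$\sum_{a'}k_{aa'}z_{a'}\le\big(\tfrac15+C\ell_a^{1-s-\gamma}\big)z_a\le\tfrac12z_a$$

when $r_0$ is large, because $1-s<\gamma$.

First let $v$ and $v'$ be supported on shells where $1+|x|$ is of order $r$ and $r'$, with $r'\le r$. Call *source blocks* the central block and all blocks out to the radius of the support of $v'$. Let $X_a$ be the maximum of $\mathbb E\|Gv'^{1/2}\|_a^s$ over all deletions of nonsource blocks. By Eq. (15), every $X_a$ is finite, and on source blocks $X_a\le X_*=C(r'R_*\,{\rm tr}\,v')^{s/2}$. By Eq. (19), a positive maximum of $X_a/z_a$ can only occur on a source block. Thus $X_a\le X_*z_a$ everywhere.

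Now apply Eq. (17) on a nonsource block with $\eta=w+v/{\rm tr}\,v$, for which Eq. (16) still holds. The result is

$$\mathbb E\|1_av^{1/2}Gv'^{1/2}\|^s\le Cz_a\big(nR_*\,{\rm tr}\,v\;{\rm tr}\,v'\;r'/r\big)^{s/2}.$$

On source blocks this follows directly from Eq. (15). The case $r'>r$ follows by Hermiticity. The numbers of blocks and shells are polynomial in $\ell$, and $R_*$ has all moments, so summation gives the first bound in Eq. (21). The second follows because $J$ is independent of $G$ and its variances $\sigma_x^2\equiv\sigma(|x|)^2$ satisfy $[\sigma^2]_+\le C$.

Next we compare systems that differ by a set of bonds. Write $H=H_0+V$, where $V$ consists of independent Gaussian bonds absent from $H_0$. With $\mathcal T=V-VGV$, the resolvent identity reads

$$G=G_0-G_0\mathcal TG_0,\qquad\phi=\phi_0-G_0\mathcal T\phi_0,\qquad\Sigma=\Sigma_0-\phi_0^\dagger\mathcal T\phi_0.$$

Suppose that $\Omega\subset\Lambda_{2\ell}$, $\mathbb E|V_{xy}|^2\le\eta_x\eta_y$ and ${\rm tr}\,\eta\le C\ell$. Appendix B shows that, for $A,A'$ independent of $V$,

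$$\|A^\dagger VA'\|\prec\|\eta^{1/2}A\|\,\|\eta^{1/2}A'\|,\qquad\|A^\dagger VGVA'\|\prec({\rm tr}\,\eta)\,\|\eta^{1/2}A\|\,\|\eta^{1/2}A'\|.\tag{22}$$

For the bonds leaving $\Lambda_k$, with $R=e^k$, the bound $\sigma(r)\le C/r$ allows the choice

$$\eta_x=\frac{CR}{(R+|x|)\,(1+||x|-R|)},\qquad{\rm tr}\,\eta\le C\ell,\quad[\eta]_\pm\le C\ell R^{\pm1}.\tag{23}$$

Equations (21) and (22) then give, for $h\le k\le2\ell$,

$$\big\|1_{\Lambda_h}(\phi^\Omega-\phi^{\Omega\cap\Lambda_k})\big\|\prec e^{h-k},\qquad\big|\Sigma^\Omega-\Sigma^{\Omega\cap\Lambda_k}\big|\prec e^{-k}.\tag{24}$$

This extends to any finite $\Omega$ by telescoping over the scales $2\ell,4\ell,\dots$, since the errors and the failure probabilities are both summable.

In particular, $\Sigma$ converges in probability to a finite limit as $\Omega\to\mathbb Z$. Hence $\rho(E)=\lim\mathbb E\,\omega$ exists and $0<\rho(E)\le p(0)$. Moreover, $\mathbb E\,\omega-\rho(E)$ is negligible whenever $\Omega\supset\Lambda_\ell$, so $\rho_N\to\rho$.

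Equations (21)–(24) also hold conditionally on the marks, uniformly on the event $R_*\le\ell$. The complementary event contributes negligibly to every expectation below.

## IV. Logarithmic multifractality through a controlled renormalization step

Let $Y_h=\|1_{\Lambda_h}\phi\|^2$. Fix a reference scale $\ell_*$ and define

$$M(h)=\mathbb E\big[\omega\,(Y_h/Y_{\ell_*})^\theta\big],\qquad h\ge\ell_*,\tag{25}$$

computed in $\Lambda_{\lceil3h/2\rceil}$. For the moments $P_q$ we take $\ell_*=-1$, so that $Y_{\ell_*}=1$. Other values are needed in Sec. V.

For $|h-\ell|\le2L$, Eq. (24) shows that any $\Omega$ with $\Lambda_{h+m}\subset\Omega\subset\Lambda_{2\ell}$ gives the same $M(h)$ up to negligible terms. In particular, $M$ is monotone up to such terms. Equation (21) and Markov's inequality give $M(h)\ge e^{-Cn^2}$. Since $m=n^3$, negligible terms are also negligible relative to $M$.

We shall prove that, uniformly in $\ell_*\le\ell-L/2$,

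$$M(\ell+L)=(1-\tau_qL\epsilon)\,M(\ell)+O\big(n^{-1/3}L\epsilon\,\bar M\big),\qquad\bar M=\max_{\ell-L/2\le h\le\ell}M(h).\tag{26}$$

### A. Separating the direct hoppings

Take $\Omega=\Lambda_{\ell+L+m}$, and set

$$O=\Omega\setminus\Lambda_{\ell+m},\qquad B=\Omega\setminus\Lambda_{\ell+2m},\qquad\sigma_B=\sigma1_B.$$

Write $H=H'+W$, where $W$ contains the bonds between $\Lambda_\ell$ and $B$. Primes refer to $H'$, and a circle marks a quantity computed in $\Lambda_{\ell+m}$. We have

$$\phi=\phi'-G'1_BW\phi'-G'1_{\Lambda_\ell}W\phi'+G'WGW\phi'.$$

For the last term, use Eq. (22) with the weight (23) for $k=\ell+m$, restricted to $\Lambda_\ell\cup B$. This weight has trace $O(e^{-m})$, so by Eq. (21) the term is $\prec e^{-m}$. The mean square of the third term over $W$ is at most $C\|G'1_{\Lambda_\ell}\|^2\|\sigma_B\phi'\|^2\prec e^{-4m}$.

Now consider the second term. Given $H'$, the components $(W\phi')_y$ with $y\in B$ are independent Gaussians of variance $\sigma_y^2Y'_\ell[1+O(e^{-2m})]$. Normalizing them defines a standard Gaussian vector $g$, real or complex, independent of $H'$. Let $G^O$ be the Green function of the isolated region $O$. Cutting the bonds that leave $\Lambda_{\ell+m}$ gives $|Y'_\ell-Y^\circ_\ell|\prec e^{-m}$ and

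$$\|(G'-G^O)\sigma_B\|\prec e^{\ell+m}[\sigma_B^2]_-^{1/2}\le Ce^{-m}.$$

Since also $\|G'\sigma_B\|\prec1$, we conclude that

$$\big\|\phi-\phi'+\sqrt{Y_\ell^\circ}\,G^O\sigma_Bg\big\|\prec e^{-m}.\tag{27}$$

The circled quantities, $G^O$ and $g$ are mutually independent.

Only $O(Ln)$ blocks meet $\Omega\setminus\Lambda_{\ell-L}$. Summing Eq. (20) over them gives, for any $a'$,

$$\sum_{a\text{ not adjacent to }a'}k_{aa'}\le CLn\,\ell^{-s}=o(1/n).\tag{28}$$

### B. Indirect paths

We show that $\phi'$ has little weight outside $\Lambda_\ell$, on the scale set by $M$. For $0\le j\le m+1$, let $h_j=\ell-2jm$ and define

$$U_j=\omega\,Y_{\ell_*}^{-\theta}\,Y_{h_j}^{\theta-s/2},\qquad\text{computed in }\Lambda_{h_j+m}.$$

These variables are bounded by $p(0)$. Since $\theta<s/2$, Eq. (24) gives $U_j\le U_{j+1}$ up to an error $\prec e^{-m}$. We claim that

$$\mathbb E\big[U_0\,\|1_{\Omega\setminus\Lambda_\ell}\phi'\|^s\big]\le Cn^{-7/2}L\epsilon\,\bar M.\tag{29}$$

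Let $\mathcal B_j$ be the set of blocks meeting $\Omega\setminus\Lambda_{h_j}$, and put

$$\mathcal A_j=\sum_{a\in\mathcal B_j}\max\,\mathbb E\big[U_{j+1}\|\phi'\|_a^s\big].$$

The maximum is over deletions of blocks in $\mathcal B_j$. The result is then averaged over the marks with $R_*\le\ell$. Up to negligible terms, the left side of Eq. (29) is at most $\mathcal A_0$.

Apply Eq. (17) to a block $a\in\mathcal B_j$, with $U=U_{j+1}$. On $\Lambda_{h_{j+1}+m}$ the weight $\eta$ is at most $Ce^{-h_j}$. The Green function of that box has norm $\prec e^{h_j-m}$, by Eq. (14). A Neumann series therefore gives $U_{j+1}^*-U_{j+1}\prec e^{-m}$.

The right side of Eq. (17) splits into two parts.

1. The blocks $a'\in\mathcal B_{j+1}$ contribute as in Eq. (19). We replace $U_{j+1}$ by $U_{j+2}$ and sum over $a$. By Eqs. (20) and (28), the total is at most $\frac12\mathcal A_{j+1}$.

2. The remaining sites lie in $\Lambda_{h_{j+1}}$. They contribute nothing if $a$ lies outside $\Lambda_{\ell+2m}$, because $W$ has been removed. For each of the other $O((j+1)mn)$ blocks we have $|a|\eta_y\le C(\epsilon/n)^2$. By Eq. (24), such a block contributes at most $C(\epsilon/n)^sM(h_{j+1})$.

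Up to negligible terms, we obtain

$$\mathcal A_j\le\tfrac12\mathcal A_{j+1}+C(j+1)\,mn\,(\epsilon/n)^s\,\bar M.\tag{30}$$

Iterate this $m$ times. The remainder $2^{-m}\mathcal A_m\le2^{-m}e^{Cn^2}$ is negligible, and Eq. (10) gives Eq. (29).

The same argument applies when $\Lambda_{\ell+m}\subset\Omega\subset\Lambda_{\ell+2m}$. In that case $B$ is empty and $\phi'=\phi$.

### C. Spreading of the resonant states

Let $\Pi$ be the projector on $\Lambda_{\ell+L}\setminus\Lambda_\ell$. We replace $\Pi G^O\sigma_B$ by the Hermitian matrix $K=\sigma_B^{1/2}G^O\sigma_B^{1/2}$. The error obeys

$$\mathbb E\|\Pi G^O\sigma_B-K\|^s\le Cn^{-1/3}L\epsilon.\tag{31}$$

To prove this, fix a block $a'$. Let $X_a$ be the maximum of $\mathbb E\|G^O\sigma_B1_{a'}\|_a^s$ over deletions of blocks other than $a'$. Equation (15) gives $X_{a'}\le C(\epsilon/n)^s$.

Let $|a-a'|$ be the number of cuts between two blocks, and set $\zeta_a=\min\{1,(1+|a-a'|)/n\}^s$. This function is at least $n^{-s}$ and changes by at most a factor $2$ between adjacent blocks. Equations (20) and (28) thus give $\sum_a\zeta_ak_{aa''}\le\frac12\zeta_{a''}$. Summing Eq. (19) over $a\ne a'$, with and without $\zeta_a$, we find

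$$\sum_a\zeta_aX_a\le2n^{-s}X_{a'},\qquad\sum_aX_a\le2X_{a'}.$$

The $(x,y)$ entry of $\Pi G^O\sigma_B-K$ has modulus at most $|G^O_{xy}|\max(\sigma_{B,x},\sigma_{B,y})$. When both sites lie in $B\cap\Lambda_{\ell+L}$, it is at most $|G^O_{xy}|\,|\sigma_x-\sigma_y|$. Both bounds are symmetric, so we may assume that the larger value of $\sigma_B$ occurs at $y\in a'$.

Suppose that $a'$ lies in $B\cap\Lambda_{\ell+L}$, more than $n$ blocks from its edges. Since $\ln\sigma_x$ varies by $O(1/n)$ across a block, the entry is at most $C\zeta_a^{1/s}|G^O_{xy}|\sigma_y$ for $x\in a$. There are $O(Ln)$ such blocks $a'$, and $O(mn)$ others. The left side of Eq. (31) is therefore at most $C(\epsilon/n)^s(Ln^{1-s}+mn)$, and Eq. (10) completes the proof.

### D. The resonance integral

Let $f(u)=(1+u^2)^\theta$. Since $2\theta<s$, it satisfies $|f(u)-f(u')|\le C|u-u'|^s$. We have

$$Y_{\ell+L}^\theta=Y_\ell^\theta\,f\big(\|\Pi\phi\|/\sqrt{Y_\ell}\big).$$

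In Eq. (25), replace $\omega$, $Y_{\ell_*}$ and $Y_\ell$ by their circled values, at negligible cost. Then use Eqs. (27), (29) and (31). By independence,

$$M(\ell+L)=M(\ell)\,\mathbb Ef(\|Kg\|)+O\big(n^{-1/3}L\epsilon\,\bar M\big).\tag{32}$$

Let $1/\lambda_i$ be the eigenvalues of $K$ on $B$, ordered by increasing $|\lambda_i|$. In law, $\|Kg\|^2=\sum_i|g_i|^2/\lambda_i^2$. Define

$$Q(\lambda)=\mathbb Ef(|g_1|/\lambda)-1,\qquad T={\rm tr}\,\sigma_B=2bL\epsilon\,[1+O(m/L)].$$

The function $|Q|$ decreases with $|\lambda|$ and is at most $C\min(|\lambda|^{-s},\lambda^{-2})$.

The function $|(1+u)^\theta-1|$ is increasing and subadditive on $u\ge0$. Replacing $\mathbb Ef(\|Kg\|)-1$ by $\mathbb E\sum_iQ(\lambda_i)$ therefore costs at most

$$\mathbb E\sum_{i\ge2}|Q(\lambda_i)|=\int_0^\infty|Q'(u)|\,\mathbb E(\mathcal N_u-1)_+\,du\le CT^{3/2}.$$

Here we used $\mathbb E(\mathcal N_u-1)_+\le C(Tu)^{3/2}$, the geometric mean of the two bounds in Eq. (13).

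The $\lambda_i$ are the eigenvalues of $K^{-1}$, whose diagonal contains the independent variables $H_{xx}/\sigma_x$. The argument leading to Eq. (8) shows that their mean density is

$$\sum_{x\in B}\sigma_x\,\mathbb E\,p\big(E+\lambda\sigma_x+\Sigma_x^\lambda\big).$$

Here $\Sigma_x^\lambda$ is the self-energy (7) with $x$ as origin, for the matrix $H-\lambda\sigma_B$ on $O$.

Shifting the Gaussian diagonal by $\lambda\sigma_B$ changes its law by at most $C|\lambda|\,\|\sigma_B\|\le C|\lambda|e^{-\ell/2}$ in total variation. Since $p$ is bounded and Lipschitz, setting $\lambda=0$ changes the density by at most $CT\min(1,|\lambda|e^{-\ell/2})$. This is negligible after integration against $|Q|$. At $\lambda=0$, each expectation equals $\rho(E)$ up to negligible terms, unless $x$ is within $e^\ell$ of the outer edge of $O$. Those sites have negligible total weight. Hence

$$\mathbb Ef(\|Kg\|)=1+T\rho(E)\int_{\mathbb R}Q(\lambda)\,d\lambda+O(T^{3/2}).$$

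The substitution $u=|g_1|^2/\lambda^2$ and an integration by parts give

$$\int_{\mathbb R}Q\,d\lambda=\mathbb E|g_1|\int_0^\infty\frac{(1+u)^\theta-1}{u^{3/2}}\,du=-2\sqrt\pi\;\mathbb E|g_1|\,(q-1)\frac{\Gamma(q-\frac12)}{\Gamma(q)}.\tag{33}$$

Finally, $\mathbb E|g_1|$ equals $\sqrt{2/\pi}$ for $\beta=1$ and $\sqrt\pi/2$ for $\beta=2$. Thus $4\sqrt\pi\,\mathbb E|g_1|=c_\beta$, which proves Eq. (26).

### E. Log-multifractal dimensions

We iterate Eq. (26) along $\ell_{k+1}=\ell_k+L(\ell_k)$. For $\theta\ge0$, monotonicity gives $\bar M\le2M(\ell_k)$.

For $\theta<0$ we have instead $\bar M\le2M(\ell_{k-1})$. The inequality $M(\ell_{k-1})\le2M(\ell_k)$ holds for arbitrarily large $k$. Otherwise $M$ would decay exponentially in $k$, contradicting $M\ge e^{-Cn^2}$. Once this inequality holds at a large $k$, Eq. (26) propagates it to all later steps.

In both cases the error in Eq. (26) is a relative error. Taking logarithms and summing gives

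$$\ln\frac{M(\ell')}{M(\ell)}=-\tau_q\int_\ell^{\ell'}\frac{du}{u^{1+\mu}}+O(\ell^{-\mu-\kappa}),\tag{34}$$

uniformly in $\ell'\ge\ell$, with $\kappa=\gamma/3$. Monotonicity covers the scales between the $\ell_k$.

We now return to the $N\times N$ matrix. Let $\ell$ be the smallest integer with $e^{\ell+2m}\ge N$. Origins within $e^{\ell+m}$ of an end form a negligible fraction of the sites. By Eq. (21), each contributes at most $e^{Cn^2}$, so they can be dropped. For every other origin, $\Lambda_{\ell+m}\subset\Omega\subset\Lambda_{\ell+2m}$. Equation (29) with $\phi'=\phi$, together with the Hölder bound on $f$, gives

$$\mathbb E\big[\omega(Z/Y_{\ell_*})^\theta\big]=M(\ell)\,[1+O(L\epsilon)].\tag{35}$$

Also $\rho_N-\rho$ is negligible, and $\ell=\ln N+O(m)$. For $\mu=0$, Eq. (34) shows that $\ell^{\tau_q}M(\ell)$ converges to a positive finite limit at the rate $\ell^{-\kappa}$. This proves Eq. (4).

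The formula (3) can be compared with earlier work at both small and large bandwidth.

*Small bandwidth.* Given $G$, the self-energy has mean $\sum_x\sigma_x^2G_{xx}$ and variance at most $2\|\sigma G\sigma\|^2$. Equation (15) gives $\mathbb E|\Sigma|^s=O(b^{2s})$, so $\rho(E)\to p(E)$ as $b\to0$. At $E=0$, the prefactor $c_\beta b\rho$ becomes $4b/\sqrt\pi$ for $\beta=1$ and $2\sqrt\pi\,b$ for $\beta=2$. These are the values of Ref. [6]. The same ratio of Gamma functions, multiplied by the density of the diagonal entries, is known at first order for $1/r$ hopping [4,19]. In the SRBM ensemble, the only effect of all higher orders on the exponents is to replace that density by $\rho(E)$.

*Large bandwidth.* For $\mu=0$, the densities $\rho_N$ are uniformly bounded and have second moment at most $1+2\sum_r\sigma(r)^2\le1+5b$. Hence $\rho$ is a probability density with $\sup\rho\ge[12(1+5b)]^{-1/2}$. It follows that

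$$\sup_Ed_2(E)\ge\frac{5b}{\sqrt{12(1+5b)}},\tag{36}$$

which exceeds $1$ for $b\ge3$. The picture of states supported on about $\ln N$ sites, with $d_q\le1$ [6], therefore does not extend to large bandwidth.

## V. Correlation function and return probability

Let $\mu=0$ and $\theta=-1$, and first suppose that $\ell_*=\ln r$ is an integer. By Eq. (8), the left side of Eq. (6) is the average over origins of $\mathbb E[\omega Y_{\ell_*}/Z]/\rho_N$. Equations (34) and (35) apply to this quantity once we have an initial condition uniform in $\ell_*$.

To obtain it, use Eqs. (27), (29) and (31) at the scale $\ell=\ell_*$, with $\theta=0$. Together with $\mathbb E\|Kg\|^s\le CT^s$, they give

$$0\le\mathbb E\Big[\omega\Big(1-\frac{Y_{\ell_*}}{Y_{\ell_*+L}}\Big)\Big]\le\mathbb E\Big[\omega\,\frac{\|\Pi\phi\|^s}{Y_{\ell_*}^{s/2}}\Big]\le C(L/\ell_*)^s.$$

Thus $M(h)=\rho(E)[1+O(\ell_*^{-\kappa})]$ for $\ell_*\le h\le\ell_*+L$, and the iteration of Sec. IV E can start at $\ell_*+L$.

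This proves Eq. (6) when $\ln r\le\ln N-4L$, with $L$ evaluated at the scale $\ln N$. The left side of Eq. (6) increases with $r$ and is at most $1$. This extends the result to larger $r$ and to noninteger $\ln r$.

Equation (6) is the integrated form of the correlation law $C(r)\sim r^{-1}(\ln r)^{d_2-1}$, proposed in Ref. [6] by analogy with random graphs. It also fixes the amplitude.

The energy dependence of $d_2$ has a dynamical consequence. For a particle started on one site, the long-time mean of the return probability, averaged over sites and disorder, is

$$R_\infty(N)=\int\rho_N(E)\,\langle P_2\rangle_E\,dE.$$

Since $\rho$ is positive and integrable, the set where $d_2(E)<\delta$ has positive measure for every $\delta>0$. Equation (4) and Fatou's lemma give

$$(\ln N)^\delta R_\infty(N)\longrightarrow\infty\qquad\text{for every }\delta>0.\tag{37}$$

A power law $R_\infty\sim(\ln N)^{-d_2}$, as used in Ref. [5], therefore cannot hold asymptotically for such an initial state. The band tails eventually dominate.

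## VI. Generalized SRBM ensembles and critical localization

Equations (34) and (35) were derived for all $\mu\ge0$. For $\mu>0$ the integral in Eq. (34) converges, so $M(\ell)$ has a positive finite limit. Letting $\ell'\to\infty$ proves Eq. (5). Writing $A_q=P_q^\infty$, we obtain

$$\langle P_q\rangle_E=P_q^\infty\Big[1+\frac{(q-1)\,d_q(E)}{\mu\,(\ln N)^\mu}+o\big((\ln N)^{-\mu}\big)\Big],\qquad0<P_q^\infty<\infty.\tag{38}$$

Critical localization thus holds at every bandwidth and energy. The limit $P_q^\infty$ depends on short distances, while the relative correction is fixed by $b\rho(E)$, $q$, $\mu$ and the symmetry class.

## VII. Conclusion

We have derived logarithmic multifractality and critical localization directly from the Gaussian ensembles of Ref. [6], without an expansion in the bandwidth. The exponents of all average moments with $q>1/2$ are given by Eq. (3). Ratios $d_q/d_{q'}$ are therefore independent of bandwidth, energy and symmetry class.

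The results are asymptotic, and the constants in our bounds give no useful estimate of the sizes at which the scaling sets in. We have not treated typical moments, the range $q\le1/2$, or the return probability at finite times. The unitary ensemble of Ref. [6] also lies outside the argument, because its hopping amplitudes are not independent Gaussians. For typical moments, the freezing found in the approximate recursion [4,8] suggests the next statement to prove.

## Appendix A: The decoupling inequality

We prove Eq. (17). Let $G_t$ and $\Phi_t$ refer to $H-t\eta$, for real or complex $t$. Set $\xi=\eta^{1/2}\Phi_i$ and $R=\eta^{1/2}G_i\eta^{1/2}$. Away from the origin, $R=(X-i)^{-1}$ with $X=\eta^{-1/2}(H-E)\eta^{-1/2}$.

**From real to absorbing potentials.** Let $\mathbf p$ be the joint density of the diagonal entries. It satisfies

$$\tfrac12\big[\mathbf p(\cdot+t\eta)+\mathbf p(\cdot-t\eta)\big]\ge e^{-\beta t^2\|\eta\|^2/2}\,\mathbf p.$$

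The left side of Eq. (17) is therefore at most $C\,\mathbb E\big[U^*\int_{-1}^1\|1_S\eta^{1/2}\Phi_t\|^sdt\big]$. Two applications of the resolvent identity give

$$1_S\eta^{1/2}\Phi_t=1_S\xi+(t-i)1_SR\xi+(t-i)^21_SR(X-t)^{-1}\xi.$$

By Eq. (12), the integral is at most $C(1+\|1_SR\|)^s\|\xi\|^s$.

From now on, condition on the matrix restricted to $\Omega\setminus S$. Equation (11) gives

$$\mathbb E\|1_SR\|^2=\sum_{x\in S}\eta_x\,\mathbb E\,{\rm Im}(G_i)_{xx}\le C.$$

By Hölder's inequality, it remains to prove

$$\mathbb E\|\xi\|^2\le C\|\eta^{1/2}\Phi^{(S)}\|^2.\tag{A1}$$

We may work one column at a time. We now drop the subscript $i$ from $G_i$ and $\Phi_i$.

**Flux conservation.** Let $\chi=\Phi_i^{(S)}$ be the absorbing solution with $S$ deleted. Since $\|X(X-i)^{-1}\|_{\rm op}\le1$ for every Hermitian $X$, the norm $\|\eta^{1/2}\chi\|$ is at most its value without absorption, which is the norm on the right of Eq. (A1).

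Let $u$ be the vector on $S$ with $u_x=\sum_{y\notin S}H_{xy}\chi_y$. Then $\Phi=\chi-Gu$, and $\|\eta^{1/2}Gu\|^2={\rm Im}\,u^\dagger Gu$. Gaussian integration by parts in the entries $H_{xy}$ gives

$$\mathbb E\,u^\dagger Gu=\sum_{x\in S,\,y\notin S}\sigma_{xy}^2\,\bar\chi_y\,\mathbb E\big[G_{xx}\Phi_y+\delta_{\beta1}G_{xy}\Phi_x\big].\tag{A2}$$

**The first term.** Put $\Delta_y=\sum_{x\in S}\sigma_{xy}^2G_{xx}$, and write $|\Delta_y|^2={\rm Re}(\Delta_y^2)+2({\rm Im}\,\Delta_y)^2$.

Shift the integration contours of $H_{xx}$ and $H_{x'x'}$ by $-i$. After the shift $|G_{xx}|$ and $|G_{x'x'}|$ are at most $1$, while $|p(\cdot-i)|=e^{\beta/2}p$. Hence $|\mathbb E\,G_{xx}G_{x'x'}|\le C$, also for $x=x'$. This gives $|\mathbb E\Delta_y^2|\le C(\sum_x\sigma_{xy}^2)^2$.

For the imaginary part, let $P={\rm Im}\,R$, so that $0\le P\le1$. Let $\alpha$ be the weight $\alpha_x=\sigma_{xy}^2/\eta_x$ on $S$. Then

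$$({\rm Im}\,\Delta_y)^2=\sum_{x\ne x'}\sigma_{xy}^2\sigma_{x'y}^2\det({\rm Im}\,G)\big|_{\{x,x'\}}+{\rm tr}(\alpha P\alpha P),$$

and ${\rm tr}(\alpha P\alpha P)\le{\rm tr}(\alpha^2P)$. Equations (11) and (16) now give

$$\mathbb E|\Delta_y|^2\le C\Big(\sum_x\sigma_{xy}^2\Big)^2+C\sum_x\frac{\sigma_{xy}^4}{\eta_x}\le C\eta_y^2.$$

By the Cauchy–Schwarz inequality, the first term of Eq. (A2) is at most $C\|\eta^{1/2}\chi\|\,(\mathbb E\|\xi\|^2)^{1/2}$.

**The second term.** Since $\sum_y\eta_y|G_{xy}|^2={\rm Im}\,G_{xx}$,

$$\mathbb E\sum_{x\in S}\frac1{\eta_x}\Big|\sum_{y\notin S}\sigma_{xy}^2\bar\chi_yG_{xy}\Big|^2\le C\sum_{x\in S,\,y\notin S}\frac{\sigma_{xy}^4|\chi_y|^2}{\eta_x\eta_y}\le C\|\eta^{1/2}\chi\|^2.$$

The second term of Eq. (A2) thus obeys the same bound as the first. Altogether,

$$\mathbb E\|\xi\|^2\le2\|\eta^{1/2}\chi\|^2+C\|\eta^{1/2}\chi\|\,\big(\mathbb E\|\xi\|^2\big)^{1/2}.$$

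The left side is finite because $\|R\|_{\rm op}\le1$. Equation (A1) follows.

## Appendix B: Gaussian perturbations

We prove Eq. (22). Work on the support of $\eta$ and set $\tilde V=\eta^{-1/2}V\eta^{-1/2}$. Its entries have variance at most $1$, so

$$\mathbb E\|F^\dagger\tilde VF'\|^2\le2\|F\|^2\|F'\|^2\tag{B1}$$

for matrices $F,F'$ independent of $V$. Markov's inequality gives the first bound in Eq. (22).

For the second, let $K=\eta^{1/2}G\eta^{1/2}$ and $K_0=\eta^{1/2}G_0\eta^{1/2}$. Away from the origin, $K^{-1}=K_0^{-1}+\tilde V$. Fix $\delta>0$. By Eq. (14), both trace norms are at most $e^{\delta m}\,{\rm tr}\,\eta$, except with negligible probability. Define

$$\nu=e^{3\delta m}\,{\rm tr}\,\eta,\qquad\Theta=|K_0^{-1}-i\nu|^{-1/2}.$$

Then $\Theta$ is independent of $V$, with $\|\Theta\|_{\rm op}^2\le1/\nu$ and $\|\Theta\|^2\le\|K_0\|_1$.

Chevet's inequality [20] states that $\mathbb E\|\Theta X\Theta\|_{\rm op}\le C\|\Theta\|_{\rm op}\|\Theta\|$ when $X$ has independent standard Gaussian entries. It extends to Hermitian Gaussian matrices by the triangle inequality, and to smaller variances by Jensen's inequality. Hence $\mathbb E_V\|\Theta\tilde V\Theta\|_{\rm op}\le Ce^{-\delta m}$, and $\|\Theta\tilde V\Theta\|_{\rm op}\le\frac12$ except with negligible probability.

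The matrix $\Theta(K_0^{-1}-i\nu)\Theta$ is unitary. Therefore

$$R\equiv(K^{-1}-i\nu)^{-1}=\Theta\mathcal R\Theta,\qquad\|\mathcal R\|_{\rm op}\le2.$$

The identity $K=R-i\nu R^2-\nu^2RKR$ then gives $K=\Theta\mathcal K\Theta$, with

$$\|\mathcal K\|_{\rm op}\le6+4\nu\|K\|_{\rm op}\le C\ell^2e^{4\delta m}.$$

Consequently,

$$\|A^\dagger VGVA'\|\le\|\mathcal K\|_{\rm op}\,\|\Theta\tilde V\eta^{1/2}A\|\,\|\Theta\tilde V\eta^{1/2}A'\|.$$

Apply Eq. (B1) to the last two factors and use $\|\Theta\|^2\le e^{\delta m}\,{\rm tr}\,\eta$. Since $\delta$ is arbitrary, the second bound in Eq. (22) follows.
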